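\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newcommand \C {\mathbb{C}}
\newcommand \Z {\mathbb{Z}}
\newcommand \Ordo {\mathcal{O}}
\newcommand \m {\mathfrak{m}}
\newcommand \n {\mathfrak{n}}
\newcommand \p {\mathfrak{p}}
\newcommand \Ltensor {\otimes^{\mathbf{L}}}

\DeclareMathOperator {\Hom}{Hom}
\DeclareMathOperator {\RHom}{RHom}
\DeclareMathOperator {\Ext}{Ext}
\DeclareMathOperator {\ann}{ann}
\DeclareMathOperator {\hdeg}{hdeg}
\DeclareMathOperator {\adeg}{adeg}
\DeclareMathOperator {\Kos}{Kos}
\DeclareMathOperator {\Spec}{Spec}
\DeclareMathOperator {\Frac}{Frac}
\DeclareMathOperator {\image}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
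\numberwithin{equation}{section}

\title[]{A sharp exponent in the uniform Artin-Rees lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $N\subset M$ be finitely generated modules over a Noetherian local ring, and let $q=\dim M/N\geq 1$. If the ring contains a field, we show that the uniform Artin-Rees lemma holds with the exponent $\hdeg(M/N)+q-1$, where $\hdeg$ is the homological degree. When $M/N$ is Cohen-Macaulay of multiplicity $e$, this number is $e+q-1$. The bound then holds in every characteristic, and it is attained for all $e$ and $q$. For arbitrary modules in mixed characteristic we obtain the exponent $\hdeg(M/N)+\binom q2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
Let $N\subset M$ be finitely generated modules over a Noetherian ring $R$. For each ideal $I$, the Artin-Rees lemma supplies an integer $\mu$ such that
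\begin{align}\label{ARincl}
  I^{\mu+r}M\cap N\subset I^rN\qquad\text{for all } r\geq 0.
\end{align}
An integer $\mu$ that serves for all ideals at once is called a \emph{uniform Artin-Rees number} for the pair. The basic existence result is from \cite{H92}.
\begin{theorem}[Huneke]
  If $R$ is local, then every pair $N\subset M$ has a uniform Artin-Rees number.
\end{theorem}
Sznajdman, \cite{Sz}, proved this for the local rings of analytic varieties by residue calculus, and Lundqvist, \cite{Lu}, used residues to get a version with degree bounds for polynomials. Recently Ma, McDonald, R.G.\ and Schwede, \cite{MMRS}, established existence over all quasi-excellent rings of finite dimension, which settled a conjecture of Huneke. These results do not express $\mu$ through invariants of the pair. In \cite{Sz}, for instance, it depends on the orders of certain monomials on a resolution of singularities.

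Explicit numbers have been found in special cases. If $\dim M/N\leq 1$, even the stronger form of the lemma, with an equality, holds uniformly and with explicit bounds, see \cite{PV,St}. In higher dimension the results that we know of concern principal ideals $(f)\subset R$. Ein, Lazarsfeld, Smith and Varolin, \cite[Theorem C]{ELSV}, asked what geometric information $\mu$ depends on. For a function $f$ on $\C^d$ they showed that one can take $d$ times the jumping length, or $d$ plus the Tyurina number if the singularity is isolated. Luo and Polstra, \cite{LP}, give a bound in terms of the $F$-pure threshold of $f$.

Our main result is a bound for all pairs of modules. Let $X$ be a finitely generated module over a local ring $(R,\m)$, let $e(X)$ be its multiplicity, and let $D_j(X)$ be the Matlis dual of $H^j_\m(X)$. This is a finitely generated module over the completion, of dimension at most $j$. The homological degree of Vasconcelos, \cite{V}, is the length of $X$ if that is finite, and otherwise
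\begin{align*}
  \hdeg X=e(X)+\sum_{j=0}^{q-1}\binom{q-1}{j}\hdeg D_j(X),\qquad q=\dim X.
\end{align*}
Thus $\hdeg X=e(X)$ when $X$ is Cohen-Macaulay.

\begin{theorem}\label{AR}
  Let $N\subset M$ be finitely generated modules over a Noetherian local ring $R$, and assume that $Q=M/N$ has dimension $q\geq 1$.
  \begin{enumerate}
  \item[(a)] If $R$ contains a field, then
    \begin{align*}
      \mu=\hdeg Q+q-1
    \end{align*}
    is a uniform Artin-Rees number for $N\subset M$.
  \item[(b)] The same holds for arbitrary $R$ if $\dim D_{q-1}(Q)\leq 1$. In particular, $e(Q)+q-1$ is a uniform Artin-Rees number whenever $Q$ is Cohen-Macaulay.
  \item[(c)] In all cases, $\hdeg Q+\binom q2$ is a uniform Artin-Rees number.
  \end{enumerate}
\end{theorem}

If $q=0$, the length of $Q$ is clearly a uniform Artin-Rees number. Part (a) contains the setting of \cite{Sz}, and the bound does not involve the embedding dimension. Part (b) covers all $Q$ of dimension at most two, and all $Q$ whose lower local cohomology modules have finite length. We do not know whether the bound in (a) holds for every module in mixed characteristic.

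For a function $f$ of order $e\geq1$ in $d\geq 2$ variables we get $\mu=e+d-2$. The bounds mentioned above can be smaller for special $f$. However, the number in (a) and (b) cannot be lowered for any value of the degree and the dimension.

\begin{example}\label{sharp}
  Let $e,q\geq 1$ and $R=\C\{y_1,\dots,y_q,z\}$. Put $g=y_1\cdots y_q$ and
  \begin{align*}
    f=\prod_{l=1}^e(z-lg),\qquad h=\prod_{l=1}^e(z^q-l^qg^q),\qquad I=(y_1^q,\dots,y_q^q,z).
  \end{align*}
  Then $R/(f)$ is reduced and Cohen-Macaulay, of dimension $q$ and multiplicity $e$, and $h\in I^{qe}\cap (f)$. In
  \begin{align*}
    h/f=\prod_{l=1}^e\sum_{i=0}^{q-1}l^ig^iz^{q-1-i}
  \end{align*}
  the monomial $g^{q-1}z^{(e-1)(q-1)}$ has a positive coefficient. It does not belong to the monomial ideal $I^r$, where $r=(e-1)(q-1)+1$, so $h\notin I^rf$. Since $qe-r=e+q-2$, the inclusion \eqref{ARincl} fails for $(f)\subset R$ with $\mu=e+q-2$.
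\end{example}

We mention two consequences of the theorem and its proof. Aberbach, Hosry and Striuli, \cite{AHS}, showed that the high syzygies over a local ring have a common uniform Artin-Rees number. For Cohen-Macaulay rings we can name one.

\begin{corollary}\label{syz}
  Let $R$ be a Cohen-Macaulay local ring of dimension $q\geq 1$, and let $F_\bullet$ be a resolution of a module by finitely generated free modules. Then $e(R)+q-1$ is a uniform Artin-Rees number for $\image(F_{i+1}\to F_i)\subset F_i$ for all $i\geq q$.
\end{corollary}

The second consequence is a global statement in which excellence is not assumed.

\begin{corollary}\label{global}
  Let $R$ be a quotient of a Gorenstein ring of finite Krull dimension. Assume that for each prime $\p$, the multiplicities of $R/\p$ at its maximal ideals are bounded. Then every pair $N\subset M$ of finitely generated $R$-modules has a uniform Artin-Rees number.
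\end{corollary}

Theorem~\ref{AR} reduces at once to regular rings and primary ideals. The inclusion \eqref{ARincl} descends from the completion of $R[v]_{\m[v]}$, and this faithfully flat extension preserves the invariants involved. We may therefore assume that $R$ is complete with infinite residue field. Then $R$ is a quotient of a complete regular local ring $S$, which can be taken to contain a field if $R$ does. We regard $M$ as an $S$-module and replace $I$ by its inverse image. The unit ideal causes no problem. Finally, if \eqref{ARincl} holds for the ideals $I+\m^s$, $s\geq 1$, then it holds for $I$ by Krull's intersection theorem. So we may assume that $I$ is $\m$-primary.

In Section~\ref{algebra} we attach a complex to the generators of $I$, and turn \eqref{ARincl} into a statement about torsion in its cohomology. This complex takes over the role of the product of Koszul complexes in \cite{Sz}. In Section~\ref{blowups} we show that the multiplicity controls the poles of canonical forms on an arbitrary blow-up, and deduce an inclusion of Brian\c con-Skoda type. Section~\ref{thepf} contains the proof of the theorem. Parts (b) and (c) follow from Section~\ref{blowups} by duality, whereas (a) requires a separate argument with big Cohen-Macaulay modules.

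\section{A complex related to powers of an ideal}\label{algebra}
From now on $(S,\m)$ is a complete regular local ring of dimension $d$ with infinite residue field $k$, and $I=(a_1,\dots,a_m)$ is an $\m$-primary ideal. Complexes are indexed cohomologically, and $\Kos$ denotes the Koszul complex, placed in degrees $\leq 0$.

\subsection{Duals and degrees}\label{degrees}
Let $X$ be a finitely generated $S$-module of dimension $q$. By local duality, $D_j(X)=\Ext^{d-j}_S(X,S)$. We put
\begin{align*}
  X^\dagger=\RHom_S(X,S)[d-q],\qquad \omega_X=D_q(X).
\end{align*}
The cohomology of $X^\dagger$ is $D_{q-i}(X)$ in degree $i\geq 0$, so there is a natural map $\omega_X\to X^\dagger$. All associated primes of $\omega_X$ have dimension $q$, and $e(\omega_X)=e(X)$.

Our proofs lead to two invariants. Let $\beta(X)$ be the length of $X$ if that is finite, and otherwise
\begin{align*}
  \beta(X)=e(X)+q-1+\sum_{j<q}\beta(D_j(X)).
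\end{align*}
Let $X_{\leq i}$ be the largest submodule of dimension at most $i$. We call the nonzero quotients $X_{\leq i}/X_{\leq i-1}$ the \emph{layers} of $X$. All associated primes of such a layer have dimension $i$. The arithmetic degree $\adeg X$ is the sum of the multiplicities of the layers, and we put
\begin{align*}
  \delta(X)=\sum_{j\leq q}\adeg D_j(X).
\end{align*}

\begin{lemma}\label{numerics}
  If $q=\dim X\geq 1$, then $\delta(X)\leq\hdeg X$ and $\beta(X)\leq \hdeg X+\binom q2$. If moreover $\dim D_{q-1}(X)\leq 1$, then $\beta(X)\leq\hdeg X+q-1$.
\end{lemma}
\begin{proof}
  Write $D_j=D_j(X)$. At a prime of dimension $i$, the modules $X_{\leq i}/X_{\leq i-1}$ and $D_i$ have the same length, by local duality. Hence $\adeg X\leq e(X)+\sum_{i<q}e(D_i)\leq\hdeg X$. Applying this inequality to the $D_j$ with $j<q$, and using that $\adeg D_q=e(X)$, we get $\delta(X)\leq\hdeg X$.

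  Since $e(X)+q-1\leq q\,e(X)$, induction gives $\beta(X)\leq\max(\dim X,1)\hdeg X$ for all $X$. For $j\leq q-2$ we have $\max(j,1)\leq\binom{q-1}{j}$, and so
  \begin{align*}
    \beta(X)\leq\hdeg X+q-1+\bigl(\beta(D_{q-1})-\hdeg D_{q-1}\bigr).
  \end{align*}
  The last difference is at most $\binom{q-1}2$ by induction, and at most $0$ if $\dim D_{q-1}\leq 1$.
\end{proof}

\subsection{The Rees complex}\label{rees}
Let $u,T_1,\dots,T_m$ be variables, and set
\begin{align*}
  C=\Kos(uT_1-a_1,\dots,uT_m-a_m;\,S[u,T]).
\end{align*}
This is a bounded complex of free $S$-modules. It is graded by $\deg u=-1$ and $\deg T_i=1$. An invertible linear change of the generators $a_i$ does not alter it, up to isomorphism of graded complexes of $S[u]$-modules.

We write $H^t_u$ for the cohomology of $\mathrm{R}\Gamma_{(u)}$. For a bounded complex $Z$ of $S$-modules, let $\mu(Z)$ be the least $\mu\geq0$, possibly infinite, such that
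\begin{align*}
  u^\mu H^t_u(C\otimes_SZ)=0\qquad\text{for all }t\leq 0.
\end{align*}
Then $\mu(Z[-1])\leq\mu(Z)$, and $\mu(Z)\leq\mu(Z')+\mu(Z'')$ for every exact triangle $Z'\to Z\to Z''$.

\begin{lemma}\label{torsion}
  If $\mu(M/N)\leq\mu$, then \eqref{ARincl} holds.
\end{lemma}
\begin{proof}
  Let $Q=M/N$. The module $H^0_u(C\otimes Q)$ maps onto the $u$-power torsion of $H^0(C\otimes Q)=Q[u,T]/(uT-a)$, so this torsion is killed by $u^\mu$. Take $\phi\in I^{\mu+r}M\cap N$, and write $\phi=\Phi(a)$ with $\Phi\in M[T]$ homogeneous of degree $\mu+r$. As $u^{\mu+r}\Phi\equiv\phi$ modulo $(uT-a)$, the class of $\Phi$ is torsion. Therefore
  \begin{align*}
    u^\mu\Phi\in N[u,T]+(uT-a)M[u,T].
  \end{align*}
  Substituting $T=a/u$ gives $u^{-r}\phi\in\sum_{i,j\geq 0}u^{i-j}I^jN$, and the coefficient of $u^{-r}$ shows that $\phi\in I^rN$.
\end{proof}

Generators that are zero contribute very little to $C$.

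\begin{lemma}\label{splitting}
  Let $T'$ be a finite tuple of variables. The graded complex of $\Z[u]$-modules $\Kos(uT';\Z[u,T'])$ is the direct sum of $\Z[u]$ and a complex on which $u$ is null-homotopic, by a homogeneous homotopy.
\end{lemma}
\begin{proof}
  The complex $\Kos(T';\Z[T'])$, with differential $\partial$, is the direct sum of $\Z$ and a bounded exact complex of free abelian groups. The latter has a contraction $h$, which can be taken to lower the degree in $T'$ by one. Our complex is obtained by tensoring with $\Z[u]$ and using the differential $u\partial$, and $(u\partial)h+h(u\partial)=u$.
\end{proof}

For example, $C\otimes k=\Kos(uT;k[u,T])$, so $\mu(k)\leq 1$. Consequently $\mu(X)$ is at most the length of $X$.

\subsection{The dual complex}\label{dual}
Put $W=C[u^{-1}]/C$, so that $H^t_u(C\otimes Z)=H^{t-1}(W\otimes Z)$. The part of $W$ of degree $n$ is
\begin{align*}
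  W_n=\Kos(T_1-a_1,\dots,T_m-a_m;\,S[T]/(T)^n),
\end{align*}
and $u\colon W_{n+1}\to W_n$ is the projection. Each $W_n$ is a bounded complex of finitely generated free modules, exact outside the closed point. Let
\begin{align*}
  \Lambda=\bigoplus_n\Hom_S(W_n,S),
\end{align*}
with $u$ acting by the transposed maps. For a finitely generated module $Q$, put $\mathbb{D}=\RHom_S(Q,S)[d]$. By local duality, $H^t(\Hom_S(W_n,S)\otimes\mathbb{D})$ is the Matlis dual of $H^{-t}(W_n\otimes Q)$. Hence
\begin{align}\label{dualcrit}
  \mu(Q)\leq\mu\iff u^\mu H^t(\Lambda\otimes_S\mathbb{D})=0\ \text{ for all }t\geq 1.
\end{align}

\begin{lemma}\label{principal}
  Let $\sigma\colon S\to O$ be a ring homomorphism such that $\sigma(I)O$ is generated by one of the $\sigma(a_i)$. Let $Z$ be a complex of $O$-modules with cohomology in degrees $\leq -j$. Then $u$ kills $H^\kappa(\Lambda\otimes_SZ)$ for $\kappa\geq 2-j$. If $\sigma(I)=0$, this holds for $\kappa\geq 1-j$.
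\end{lemma}
\begin{proof}
  After a linear change over $O$, the generators are $(b,0,\dots,0)$. By Lemma~\ref{splitting}, $C\otimes O$ is the sum of $\Kos(uT_1-b;O[u,T_1])$ and a complex on which $u$ is null-homotopic. The decomposition and the homotopy are graded and $O[u]$-linear, so they pass to $W\otimes O$ and $\Lambda\otimes O$. The first summand of $\Lambda\otimes O$ consists of free modules in degrees $0$ and $1$, which gives the claim. If $\sigma(I)=0$, we apply Lemma~\ref{splitting} to all the variables, and the first summand lies in degree $0$.
\end{proof}

\section{Canonical modules associated to blow-ups}\label{blowups}
We shall follow a canonical module along a sequence of quadratic transforms. This idea goes back to the proofs of the Brian\c con-Skoda theorem in \cite{LS,LT}. Here the rings are singular, and we must keep track of what is lost at each step.

Call a local ring $(R,\n)$ \emph{admissible} if it is essentially of finite type over $S$, has infinite residue field, and satisfies $\dim R/\p=\dim R$ for all associated primes $\p$. A \emph{model} of $R$ is a finitely generated $R$-subalgebra $B$ of the total ring of fractions $\Frac R$. By the dimension formula, the local rings of $B$ at primes over $\n$ are again admissible.

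Grothendieck duality, \cite{Ha}, gives each model a canonical module $\omega_B$, the lowest cohomology of the dualizing complex induced from $S$. It commutes with localization, and we regard it as a submodule of $\omega_R\otimes\Frac R$. We use the following standard facts. The identifications in them are compatible with each other, since the twisted inverse image is compatible with composition.
\begin{enumerate}
\item[(i)] The module $\omega_B$ satisfies Serre's condition $S_2$. Thus membership in $\omega_B$ can be tested at the primes of height one.
\item[(ii)] If $B\to B'$ is finite and minimal primes contract to minimal primes, then $\omega_{B'}=\Hom_B(B',\omega_B)$. If the map on total rings of fractions is surjective, this is a submodule of $\omega_B$. It equals $\omega_B:B'$ when $B\subset B'\subset\Frac B$.
\item[(iii)] Let $G$ be a Gorenstein local ring with a system of parameters $y_1,\dots,y_q$, and identify $\omega_G$ with $G$. Then
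  \begin{align*}
    G_1=G[y_2/y_1,\dots,y_q/y_1]=G[T_2,\dots,T_q]/(y_1T_i-y_i),
  \end{align*}
  and the adjunction formula gives $\omega_{G_1}=y_1^{1-q}G_1$.
\end{enumerate}

We first treat a single quadratic transform. The statement on multiplicities is classical, cf.\ \cite{B}, but its proof takes only a few more lines.

\begin{lemma}\label{onestep}
  Let $(R,\n)$ be admissible, of positive dimension and of multiplicity $e$. Let $y\in\n$ be a general element, and put $R'=R[\n/y]$. Then
  \begin{align*}
    y^{e-1}\omega_R\subset\omega_{R'},
  \end{align*}
  and $e(R'_\p)\leq e$ for every prime $\p$ of $R'$ that contains $y$.
\end{lemma}
\begin{proof}
  Write $R=G/\mathfrak{c}$, where $G$ is a local complete intersection of the same dimension $q$, essentially of finite type over $S$. Let $y=y_1,\dots,y_q$ be general elements of the maximal ideal of $G$, so that they generate a reduction of it. Put $B=R[y_2/y,\dots,y_q/y]$. By (ii) and (iii), $\omega_R$ and $\omega_B$ consist of the elements killed by $\mathfrak{c}$ in $G$ and in $y^{1-q}G_1$, respectively. Hence $\omega_R\subset\omega_B$.

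  The ring $B/yB$ is a dehomogenization of the associated graded ring of $(y_1,\dots,y_q)R$. It follows that the radical $\mathfrak{P}$ of $yB$ is prime, that $B/\mathfrak{P}$ is a polynomial ring over $R/\n$, and that $B_\mathfrak{P}/yB_\mathfrak{P}$ has length $e$. Moreover, $R'$ is finite and birational over $B$, and $B_\mathfrak{P}$ has dimension one, so
  \begin{align}\label{lengthe}
    \ell_{B_\mathfrak{P}}(R'_\mathfrak{P}/yR'_\mathfrak{P})=e.
  \end{align}
  Thus the algebra $R'_\mathfrak{P}/\mathfrak{P}R'_\mathfrak{P}$ has dimension at most $e$ over the residue field of $\mathfrak{P}$. It is generated by the fractions $x/y$ with $x\in\n$. The spans of the monomials of degree $\leq i$ in these fractions grow strictly until they fill the algebra, so the monomials of degree $\leq e-1$ span it. By Nakayama's lemma they generate $R'_\mathfrak{P}$ as a $B_\mathfrak{P}$-module, whence $y^{e-1}R'_\mathfrak{P}\subset B_\mathfrak{P}$. At the other primes of height one, $y$ is a unit and $R'$ agrees with $B$. By (i) we get $y^{e-1}R'\omega_R\subset\omega_B$, and (ii) gives the first claim.

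  Next let $\mathfrak{q}=\p\cap B$, and let $g=(g_1,\dots,g_h)$ lift a regular system of parameters of $(B/\mathfrak{P})_\mathfrak{q}$. Then $y,g$ is a system of parameters of $B_\mathfrak{q}$, and also of $R'_\p$, by the dimension formula. Taking the last two multiplicities below over $B_\mathfrak{q}$, we have
  \begin{align*}
    e(R'_\p)\leq e(y,g;R'_\p)\leq e(y,g;R'_\mathfrak{q})=e(g;R'_\mathfrak{q}/yR'_\mathfrak{q}).
  \end{align*}
  The right hand side equals $e$ by the associativity formula and \eqref{lengthe}.
\end{proof}

The losses at successive steps add up to at most $e-1$ times the order of the ideal that is blown up.

\begin{proposition}\label{poles}
  Let $(R,\n)$ be admissible with $e(R)\leq e$, let $J$ be an ideal, and let $a\in J$ be a nonzerodivisor. If $O$ is the localization of $R[J/a]$ at a prime of height one over $\n$, then
  \begin{align*}
    a^{e-1}\omega_R\subset\omega_O.
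  \end{align*}
\end{proposition}
\begin{proof}
  We use induction on $\ell(O/aO)$, for all such $R$, $J$, $a$ and $O$. If $a$ is a unit in $O$, then it is a unit in $R$, so $O=R$ and the claim is trivial. Otherwise $J\subset\n$, since $JO=aO$, and $\dim R\geq1$. Choose a general $y\in\n$, so that Lemma~\ref{onestep} applies and $yO$ is a reduction of $\n O$. Then $\tilde O=O[\n/y]$ is finite and birational over $O$, and $\omega_{\tilde O}\subset\omega_O$ by (ii). It is therefore enough to show that $a^{e-1}\omega_R$ maps into $\omega_{O_1}$ for each localization $O_1$ of $\tilde O$ at a maximal ideal.

  Let $R_1$ be the local ring of $R[\n/y]$ dominated by $O_1$. Write $a=ya'$ and $JR_1=yJ'$. Then $O_1$ is a one-dimensional localization of $R_1[J'/a']$. Since $y$ is not a unit in $O_1$,
  \begin{align*}
    \ell(O_1/a'O_1)<\ell(O_1/aO_1)\leq\ell_O(\tilde O/a\tilde O)=\ell(O/aO).
  \end{align*}
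  By Lemma~\ref{onestep} we have $e(R_1)\leq e$, so the induction hypothesis applies to $R_1$. Together with the first claim of that lemma it gives
  \begin{align*}
    a^{e-1}\omega_R=(a')^{e-1}y^{e-1}\omega_R\subset(a')^{e-1}\omega_{R_1}\subset\omega_{O_1}.
  \end{align*}
\end{proof}

We end the section with the consequence that will be used. Note that the multiplicity of $G$ itself does not occur in it.

\begin{proposition}\label{BS}
  Let $G$ be a quotient of $S$ by a regular sequence, with $\dim G=q\geq 1$, and assume that $K=(a_1,\dots,a_q)G$ is a reduction of $IG$. If $0\neq g\in G$ and the module $Gg$ has multiplicity at most $e$, then
  \begin{align*}
    gI^{n+e+q-2}\subset K^n\qquad\text{for all }n\geq 1.
  \end{align*}
\end{proposition}
\begin{proof}
  The ring $R=G/\ann g\cong Gg$ is admissible of dimension $q$, and $g\in\omega_R\subset G$. Put $a=a_1$ and $B=R[I/a]$. A prime of height one in $B$ either contains $a$, and then lies over the maximal ideal of $R$, or its local ring is a localization of $R$. Hence $a^{e-1}g\in\omega_B$, by Proposition~\ref{poles} and (i).

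  As $K$ is a reduction, $B$ is finite over $G_1=G[K/a]$, so $\omega_B\subset a^{1-q}G_1$ by (ii) and (iii). Since $\omega_B$ is a $B$-module, we conclude that
  \begin{align*}
    a^{e+q-2}g\,G[I/a]\subset G_1.
  \end{align*}
  Thus $gI^{n+e+q-2}\subset a^nG_1\cap G$. The last ideal is $K^n$, because the associated graded ring of $K$ is a polynomial ring over $G/K$ in which the initial form of $a$ is a variable.
\end{proof}

\section{The Artin-Rees lemma}\label{thepf}
By the reductions in Section~\ref{intro} and Lemmas~\ref{numerics} and~\ref{torsion}, Theorem~\ref{AR} follows from two estimates. We shall prove that $\mu(Q)\leq\beta(Q)$ for any $S$, and that $\mu(Q)\leq\delta(Q)+q-1$ if $S$ contains a field.

\subsection{Arbitrary characteristic}\label{anychar}
The main step concerns the natural map $\omega_X\to X^\dagger$.

\begin{proposition}\label{key}
  Let $X$ be a finitely generated $S$-module of dimension $q\geq 1$, and let $e$ be either $e(X)$ or $e(S/\ann X)$. For $t\leq 0$, the image of
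  \begin{align*}
    H^t_u(C\otimes\omega_X)\to H^t_u(C\otimes X^\dagger)
  \end{align*}
  is killed by $u^{e+q-1}$.
\end{proposition}
\begin{proof}
  Let $G$ be the quotient of $S$ by a regular sequence of length $d-q$ in $\ann X$. Then $X^\dagger=\RHom_G(X,G)$ and $\omega_X=\Hom_G(X,G)$. After a general linear change of the generators, $K=(a_1,\dots,a_q)G$ is a reduction of $IG$. Write $T'=(T_1,\dots,T_q)$ and $T''=(T_{q+1},\dots,T_m)$, and let $C'$ be the Koszul complex of the $uT_i-a_i$, $i\leq q$, over $S[u,T']$.

  Since $a_1,\dots,a_q$ is a regular sequence in $G$, the complex $C'\otimes G$ is a resolution of the extended Rees algebra $\mathcal{R}=\bigoplus_{n\in\Z}K^nu^{-n}$, where nonpositive powers of an ideal are the unit ideal. Therefore
  \begin{align*}
    C'\otimes X^\dagger\cong\RHom_G(X,\mathcal{R}).
  \end{align*}
  This complex has cohomology in degrees $\geq 0$, and its $H^0$ is the submodule $\Hom_G(X,\mathcal{R})$ of $\omega_X[u,u^{-1}]$.

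  Put $\Omega=\bigoplus_{n\in\Z}I^n\omega_Xu^{-n}$, on which $T_i$ acts as $a_i/u$. If $w\in\omega_X$ and $x\in X$, then $Gw(x)$ is a subquotient of $X$ and a quotient of $S/\ann X$. So it is zero or has multiplicity at most $e$, and Proposition~\ref{BS} gives
  \begin{align*}
    u^{e+q-2}\Omega\subset\Hom_G(X,\mathcal{R}).
  \end{align*}
  We obtain maps in the derived category of $S[u,T']$,
  \begin{align}\label{factor}
    C'\otimes\omega_X\longrightarrow\Omega\xrightarrow{\ u^{e+q-2}\ }\Hom_G(X,\mathcal{R})\longrightarrow C'\otimes X^\dagger.
  \end{align}
  A morphism from a complex in degrees $\leq 0$ to one in degrees $\geq 0$ is determined by its effect on $H^0$. The composite is thus $u^{e+q-2}$ times the natural map.

  Now adjoin $T''$ and take the Koszul complex of the remaining elements $uT_i-a_i$. The ends of \eqref{factor} become $C\otimes\omega_X$ and $C\otimes X^\dagger$. Since $a_i/u$ acts on $\Omega$, the substitution $T_i\mapsto T_i+a_i/u$ identifies the second term with $\Kos(uT'';\Omega[T''])$. By Lemma~\ref{splitting}, this is the sum of $\Omega$ and a complex on which $u$ is null-homotopic. As $u$ is injective on $\Omega$, we have $H^t_u(\Omega)=0$ for $t\leq 0$. Hence $u$ kills $H^t_u$ of the second term for $t\leq 0$, and the proposition follows.
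\end{proof}

\begin{proposition}\label{beta}
  For every finitely generated $S$-module $X\neq0$, both $\mu(X)$ and $\mu(X^\dagger)$ are at most $\beta(X)$.
\end{proposition}
\begin{proof}
  We use induction on $q=\dim X$. If $q=0$, then $X$ and $X^\dagger$ are modules of length $\beta(X)$, and the claim was noted after Lemma~\ref{splitting}. Let $q\geq 1$, write $D_j=D_j(X)$ and $e=e(X)$, and consider the triangle
  \begin{align}\label{triangle}
    \omega_X\to X^\dagger\to Z.
  \end{align}
  The cohomology of $Z$ is $D_j$ in degree $q-j$, for $j<q$. So $\mu(Z)\leq\sum_{j<q}\beta(D_j)$ by the induction hypothesis. If $\xi\in H^t_u(C\otimes X^\dagger)$ with $t\leq 0$, then $u^{\mu(Z)}\xi$ comes from $\omega_X$, and Proposition~\ref{key} shows that it is killed by $u^{e+q-1}$. Thus $\mu(X^\dagger)\leq\beta(X)$.

  Applying $\RHom_S(-,S)[d-q]$ to \eqref{triangle}, we get a triangle
  \begin{align*}
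    Z'\to X\to\omega_X^\dagger.
  \end{align*}
  Here $Z'$ is an iterated extension of the complexes $D_j^\dagger[\dim D_j-j]$ with $j<q$ and $D_j\neq0$. The shifts are nonpositive, so $\mu(Z')\leq\sum_{j<q}\beta(D_j)$. Since $X$ is a module, the map $X\to\omega_X^\dagger$ factors through $H^0(\omega_X^\dagger)=\omega_{\omega_X}$. Apply Proposition~\ref{key} to $\omega_X$, which has dimension $q$ and multiplicity $e$. It shows that if $\xi\in H^t_u(C\otimes X)$ with $t\leq 0$, then $u^{e+q-1}\xi$ comes from $Z'$. Thus $\mu(X)\leq\beta(X)$.
\end{proof}

This proves parts (b) and (c) of Theorem~\ref{AR}, and we can deduce the corollaries.

\begin{proof}[Proof of Corollary~\ref{syz}]
  Make the reductions of Section~\ref{intro}. The cokernel $Q$ of $F_{i+1}\to F_i$ is zero or Cohen-Macaulay of dimension $q$. In the latter case put $X=\omega_Q$, so that $\omega_X\cong X^\dagger\cong Q$. Since $S/\ann X$ is a $q$-dimensional quotient of $R$, Proposition~\ref{key} gives $\mu(Q)\leq e(R)+q-1$.
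\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
  The inclusion \eqref{ARincl} can be checked at the maximal ideals $\n$, so by Theorem~\ref{AR}(c) it is enough to bound $\hdeg Q_\n$. Let $R$ be a quotient of the Gorenstein ring $P$. The modules in the recursive definition of $\hdeg Q_\n$ are completions of modules obtained from $Q$ by at most $\dim P$ applications of the functors $\Ext^i_P(-,P)$, $0\leq i\leq\dim P$. This is a finite family of $R$-modules, independent of $\n$. Taking prime filtrations, we see that their multiplicities are bounded.
\end{proof}

\subsection{Rings containing a field}\label{equichar}
In the proof of Proposition~\ref{beta}, each module that occurs costs its dimension minus one, in addition to its multiplicity. We now show that this has to be paid only once when $S=k[[x_1,\dots,x_d]]$. After a flat base change, $\mathbb{D}$ will be cut into $\delta(Q)$ pieces on which $S$ acts by scalars. We then make $I$ principal on each piece by blowing up, and use a single \v{C}ech filtration for all the pieces. The use of Koszul complexes on a blow-up, followed by a splitting in the derived category, is as in \cite{MMRS}.

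Write $D_j=D_j(Q)$, $\delta=\delta(Q)$, $A_i=k[[x_1,\dots,x_i]]$ and $A=A_q$. Fix an algebraic closure $\mathbb{K}$ of $\Frac A$. Choose the coordinates so general that $x_1,\dots,x_i$ generate a reduction of $\m$ modulo $\ann X$, for every $i$ and every $i$-dimensional layer $X$ of one of the $D_j$. Such an $X$ is a finitely generated torsion-free $A_i$-module of rank $e(X)$. The action of $S$ on $X\otimes_{A_i}\mathbb{K}$ can be put in triangular form. Its diagonal entries are $e(X)$ homomorphisms of $A_i$-algebras $S\to\mathbb{K}$, whose images are finite over $A_i$. We call them the \emph{characters} of $X$.

Altogether we get $\delta$ characters $\sigma_1,\dots,\sigma_\delta$, counted with repetitions. Let $j(\rho)=j$ if $\sigma_\rho$ belongs to a layer of $D_j$. We number the characters by increasing $j$ and, for fixed $j$, by decreasing dimension of the layer. Let $A'_j\subset\mathbb{K}$ be generated over $A_j$ by the images of the $\sigma_\rho$ with $j(\rho)\leq j$. Since $\dim D_j\leq j$, this is a complete local domain that is finite over $A_j$. Put $A'=A'_q$ and $S'=S\otimes_AA'$. Note that $\sigma_\rho(I)=0$ if $j(\rho)=0$.

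Let $J_j$ be the product of the nonzero ideals among the $\sigma_\rho(I)A'_j$ with $j(\rho)\leq j$, and let $Y_j$ be the blow-up of $\Spec A'$ along $J_jA'$. There are maps $Y_q\to\dots\to Y_0=\Spec A'$. For $j\geq 1$, the ideal $J_j$ has a reduction with $j$ generators, so $Y_j$ is a union of $j$ affine open sets. Hence, for all $j$ and all quasi-coherent sheaves $\mathcal{F}$,
\begin{align}\label{cd}
  H^s(Y_j,\mathcal{F})=0\qquad\text{for }s>c_j:=\max(j-1,0).
\end{align}

We need compatible covers of the $Y_j$. Let $\alpha$ run through the ways of choosing, for each $\rho$ with $\sigma_\rho(I)\neq 0$, a generator $a_{\alpha(\rho)}$ with $\sigma_\rho(a_{\alpha(\rho)})\neq 0$. Let $U_{j,\alpha}$ be the affine chart of $Y_j$ on which $\sigma_\rho(a_{\alpha(\rho)})$ generates the ideal of $\sigma_\rho(I)$, for all such $\rho$ with $j(\rho)\leq j$. Let $\check C_j$ be the alternating \v{C}ech complex of $\Ordo_{Y_j}$ for this cover. The index set is the same for all $j$, and all sections are elements of $\Frac A'$. We thus have inclusions of bounded complexes
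\begin{align*}
  A'\subset\check C_0\subset\check C_1\subset\dots\subset\check C_q.
\end{align*}
By Lemma~\ref{mainlemma} below, there are an $A'$-module $B$, flat over $A$, and an element $b\in B$, such that
\begin{align}\label{split}
  A\xrightarrow{\ b\otimes 1\ }B\Ltensor_{A'}\check C_q
\end{align}
has a left inverse in the derived category of $A$.

Let $X$ be an $i$-dimensional layer of some $D_j$. For a character $\sigma$ of $X$, let $\p_\sigma$ be the ideal of $S\otimes_{A_i}A'$ generated by the elements $s\otimes 1-1\otimes\sigma(s)$, $s\in S$. Because of the triangular form, the product of these $e(X)$ ideals kills $X\otimes_{A_i}\mathbb{K}$. So it maps $X\otimes_{A_i}A'$, and therefore $X\otimes_{A_i}B$, into the $A_i$-torsion submodule. But $X\otimes_{A_i}B$ is torsion-free over $A_i$, since $X$ embeds in a free $A_i$-module and $B$ is flat over $A_i$. The product thus kills $X\otimes_{A_i}B$, and also its quotient $X\otimes_AB$. Multiplying by one ideal $\p_\sigma$ at a time, we get a filtration of $X\otimes_AB$ by $S'$-submodules, with one quotient for each character $\sigma$, on which $S$ acts through $\sigma$.

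The cohomology of $\mathbb{D}\otimes_AB$ is $D_j\otimes_AB$ in degree $-j$. Refine the filtration by truncations, first by the layers and then by the filtrations just found. This presents $\mathbb{D}\otimes_AB$ as an iterated extension of complexes $X_\rho[j(\rho)]$, $1\leq\rho\leq\delta$, where $X_\rho$ is an $S'$-module on which $S$ acts through $\sigma_\rho$. The large values of $\rho$ correspond to subobjects. By taking mapping cones, we can therefore represent $\mathbb{D}\otimes_AB$ by a bounded above complex of free $S'$-modules
\begin{align*}
  F=F_1\oplus\dots\oplus F_\delta,
\end{align*}
whose differential maps $F_\rho$ into $\bigoplus_{\rho'\geq\rho}F_{\rho'}$, and whose diagonal blocks make $F_\rho$ a resolution of $X_\rho[j(\rho)]$. Free $S'$-modules are flat over $A'$, and $j(\rho)$ is nondecreasing. Hence
\begin{align*}
  \mathcal{E}=\bigoplus_\rho\Lambda\otimes_SF_\rho\otimes_{A'}\check C_{j(\rho)}
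\end{align*}
is a subcomplex of $\Lambda\otimes_SF\otimes_{A'}\check C_q$ that contains $\Lambda\otimes_SF$. The composite
\begin{align*}
  \Lambda\otimes_S\mathbb{D}\xrightarrow{\ b\ }\Lambda\otimes_SF\longrightarrow\mathcal{E}\longrightarrow\Lambda\otimes_SF\otimes_{A'}\check C_q
\end{align*}
is the derived tensor product over $A$ of $\Lambda\otimes_S\mathbb{D}$ with \eqref{split}, so it is injective on cohomology. In view of \eqref{dualcrit}, it remains to show that
\begin{align}\label{goal}
  u^{\delta+q-1}H^t(\mathcal{E})=0\qquad\text{for }t\geq 1.
\end{align}

Give the part of $\mathcal{E}$ with index $\rho$ and \v{C}ech degree $s$ the weight $w=\rho+s$. The differential does not decrease the weight, so we have a finite filtration and a spectral sequence of $\Z[u]$-modules. Let $\mathcal{H}^\kappa_\rho$ be the $\kappa$th cohomology sheaf of $\Lambda\otimes_SF_\rho\otimes_{A'}\Ordo_{Y_{j(\rho)}}$. It is quasi-coherent, and the $E_1$-term of weight $w$ and total degree $t$ is
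\begin{align*}
  \bigoplus_{\rho+s=w}\check C^s\bigl(Y_{j(\rho)},\mathcal{H}_\rho^{t-s}\bigr).
\end{align*}
Up to signs, the differential $d_1$ is the sum of the \v{C}ech differential, from position $(\rho,s)$ to $(\rho,s+1)$, and a map from $(\rho,s)$ to $(\rho+1,s)$.

Call $(\rho,s)$ \emph{low} if $s\leq c_{j(\rho)}$. We claim that every class in $E_2$ has a representative with only low components. As $\rho+c_{j(\rho)}$ is increasing, the positions of weight $w$ that are not low come first in the order of $\rho$. Let $\xi$ be a $d_1$-cocycle of weight $w$, and suppose that its first nonzero component $\xi_\rho$ is not low. The component of $d_1\xi=0$ in position $(\rho,s+1)$ shows that $\xi_\rho$ is a \v{C}ech cocycle. By \eqref{cd} it is the \v{C}ech coboundary of some $\zeta$ in position $(\rho,s-1)$. Subtracting $\pm d_1\zeta$ removes $\xi_\rho$, and otherwise changes only the component with index $\rho+1$. Repeating this proves the claim.

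Now let $t\geq 1$, let $(\rho,s)$ be low, and put $j=j(\rho)$. Then $t-s\geq 2-j$ if $j\geq 1$, and $t-s\geq 1$ if $j=0$. On a chart $U=U_{j,\alpha}$, the sheaf $\mathcal{H}^{t-s}_\rho$ is given by the cohomology of
\begin{align*}
  \Lambda\otimes_S\bigl(X_\rho[j]\Ltensor_{A'}\Ordo(U)\bigr),
\end{align*}
where $S$ acts through $\sigma_\rho\colon S\to\Ordo(U)$. By Lemma~\ref{principal}, it is killed by $u$. So in total degree $t\geq1$ the $E_2$-term is killed by $u$. It also vanishes unless $1\leq w\leq\delta+q-1$, since these inequalities hold at all low positions. Thus $H^t(\mathcal{E})$ has a filtration with $\delta+q-1$ quotients, each of which is killed by $u$. This is \eqref{goal}, and part (a) of Theorem~\ref{AR} follows once we have proved the lemma below.

\begin{remark}
  The argument gives the number $\delta(Q)+q-1$, which can be smaller than the one in the theorem. It uses subrings $A_i$ over which the ranks of the layers equal their multiplicities. Such subrings need not exist in mixed characteristic, and this is why we only obtain (b) and (c) there.
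\end{remark}

For the lemma we quote the following results. Big Cohen-Macaulay algebras are understood to be balanced.
\begin{enumerate}
\item[(1)] A local homomorphism $P\to P'$ of complete local domains extends to a homomorphism from some big Cohen-Macaulay $P$-algebra to some big Cohen-Macaulay $P'$-algebra, see \cite{A} and, for rings containing a field, also \cite{HH95}.
\item[(2)] The absolute integral closure $P^+$ of a complete local domain of characteristic $p>0$ is a big Cohen-Macaulay algebra. A big Cohen-Macaulay algebra over a regular local ring is faithfully flat. See \cite{HH92} for both.
\item[(3)] Let $P$ be a complete local domain containing $\mathbb{Q}$. Every blow-up of $\Spec P$ along a nonzero ideal is dominated by another one, $Y$, which is regular, \cite{Hi}. For such $Y$ one has $H^i(Y,\omega_Y)=0$ for $i>0$, \cite{Mu}.
\end{enumerate}
The device of using big Cohen-Macaulay algebras over a Rees algebra is taken from \cite{Sm,Ma}.

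\begin{lemma}\label{mainlemma}
  Let $(A,\n)$ be a complete regular local ring of dimension $q$ containing a field, and let $A'\supset A$ be a domain, finite over $A$. Let $Y$ be the blow-up of $\Spec A'$ along a nonzero ideal $J$, and put $\mathcal{G}=\mathrm{R}\Gamma(Y,\Ordo_Y)$. Then there are an $A'$-module $B$, flat over $A$, and an element $b\in B$, such that the map $A\to B\Ltensor_{A'}\mathcal{G}$ given by $b\otimes1$ has a left inverse in the derived category of $A$.
\end{lemma}
\begin{proof}
  Put $E=H^q_\n(A)$. Since $A=\RHom_A(E,E)$, we have for every complex $Z$ of $A$-modules
  \begin{align}\label{localduality}
    \Hom_{D(A)}(Z,A)=\Hom_A(H^q_\n(Z),E).
  \end{align}
  Hence a map $A\to Z$ has a left inverse if it is injective on $H^q_\n$.

  Let $P=\bigoplus_{n\geq 0}J^nv^n$, with irrelevant ideal $P_+$. Its completion $\hat P=\prod_n J^nv^n$ is a local domain of dimension $q+1$. Let $B_1\to B_2$ be a map of big Cohen-Macaulay algebras extending the projection $\hat P\to A'$. Then $B_2$ is faithfully flat over $A$, so $E\to H^q_\n(B_2)$ is injective. We claim that for any $A'$-algebra $B_0$ with a homomorphism to $B_1$,
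  \begin{align}\label{kernels}
    \ker\bigl(H^q_\n(B_0)\to H^q_\n(B_0\Ltensor_{A'}\mathcal{G})\bigr)\subset\ker\bigl(H^q_\n(B_0)\to H^q_\n(B_2)\bigr).
  \end{align}
  Indeed, there is a triangle $\mathcal{K}\to A'\to\mathcal{G}$, where $\mathcal{K}$ is the part of degree zero of $\mathrm{R}\Gamma_{P_+}(P)$. The map $B_0\Ltensor_{A'}\mathcal{K}\to B_0\to B_1$ factors through $\mathrm{R}\Gamma_{P_+}(B_1)$. Moreover, $H^q_\n(\mathrm{R}\Gamma_{P_+}(B_1))=H^q_{\n P+P_+}(B_1)=0$, because $\dim\hat P=q+1$. This proves \eqref{kernels}.

  In characteristic $p>0$, every homomorphism of domains extends to their absolute integral closures. We can therefore take $B_0=(A')^+$, $B_1=\hat P^+$ and $B_2=(A')^+$. By \eqref{kernels}, the map $E\to H^q_\n(B_0\Ltensor_{A'}\mathcal{G})$ is injective, and the lemma holds with $B=B_0$ and $b=1$.

  In characteristic zero, we may replace $Y$ by a blow-up that dominates it, and so assume that $Y$ is regular. By Grothendieck duality and (3), the complex $\RHom_A(\mathcal{G},A)$ is the torsion-free module $\Gamma(Y,\omega_Y)$, which is a submodule of $\Hom_A(A',A)$. Put $B=\Hom_A(B_2,A)$. By \eqref{localduality} this is the Matlis dual of the injective $A$-module $H^q_\n(B_2)=B_2\otimes_AE$, so it is flat over $A$. It also contains an element $b$ with $b(1)=1$, since $E\to H^q_\n(B_2)$ is injective. The Matlis dual of \eqref{kernels}, with $B_0=A'$, says that the restriction map $B\to\Hom_A(A',A)$ has its image in $\Gamma(Y,\omega_Y)$. We get a map $B\to\RHom_A(\mathcal{G},A)$ in the derived category of $A'$. Its adjoint $B\Ltensor_{A'}\mathcal{G}\to A$ takes $b\otimes 1$ to $b(1)=1$, and is the required left inverse.
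\end{proof}

\end{document}
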